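\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}^{1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Stopping at an honest time]{Stopping at an honest time without enlarging the filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nikeghbali's characterization of the $\HH$
martingales which satisfy the optional stopping theorem at an honest
time. The proof takes place in the original filtration: it consists in
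stopping the martingale when it returns to the optional set which
defines the honest time. The honest time is not required to avoid
stopping times.
\end{abstract}
\maketitle

\section{Introduction}

By Doob's theorem, a uniformly integrable martingale $M$ satisfies
\begin{equation}\label{eq:mean}
\E[M_{\rho}]=\E[M_{0}]
\end{equation}
and
\begin{equation}\label{eq:cond}
\E[M_{\infty}\mid\F_{\rho}]=M_{\rho}
\end{equation}
whenever $\rho$ is a stopping time. For a general random time $\rho$,
let $\F_{\rho}$ be the $\sigma$-field generated by the values at $\rho$
of the optional processes. One may then ask:
\begin{itemize}
\item For a given $\rho$, which martingales satisfy \eqref{eq:mean},
and which satisfy \eqref{eq:cond}?
\end{itemize}

Williams \cite{williams} found a time which is not a stopping time and
at which all bounded martingales satisfy \eqref{eq:mean}. Knight and
Maisonneuve \cite{KM} showed that there is no such time for
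\eqref{eq:cond}. Az\'ema, Jeulin, Knight and Yor \cite{AJKY} solved
\eqref{eq:cond} at ends of predictable sets in the Brownian filtration.

For general filtrations, Nikeghbali \cite{N} gave answers in terms of
the supermartingale $Z_{t}=\PP[\rho>t\mid\F_{t}]$ and of an associated
martingale $\mu$, whose definition is recalled below. His main result
\cite[Theorem 4.5]{N} concerns an honest time $\rho=L$, that is, the end
of an optional set. It states that if $L$ avoids stopping times, then
$M\in\HH$ satisfies \eqref{eq:cond} if and only if
\begin{equation}\label{eq:criterion}
\E\left[\int_{L}^{\infty}\frac{d\langle M,\mu\rangle_{s}}{1-Z_{s-}}
\;\Big|\;\F_{L}\right]=0.
\end{equation}
The proof in \cite{N} takes place in the progressively enlarged
filtration $(\F_{t}^{L})$, and relies on:
\begin{enumerate}
\item the theorem of Barlow, Jeulin and Yor \cite{barlow,JY,yor}, which
says that $M$ is an $(\F_{t}^{L})$ semimartingale and gives its
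decomposition;
\item the uniform integrability of the local martingale part of that
decomposition;
\item the description of the $(\F_{t}^{L})$ predictable processes
\cite{jeulin}, which is combined with the avoidance of stopping times to
identify $\F_{L}$ with $\F^{L}_{L-}$.
\end{enumerate}

The proof given here uses none of these three results, nor the duality
between $\HH$ and $BMO$. The idea is that, at an honest time, equation
\eqref{eq:cond} for $M$ is just equation \eqref{eq:mean} for a family of
stopped martingales. Indeed, $\F_{L}$ is generated by the events
$\{L<T\}$, where $T$ is a stopping time. If $D$ is the first visit to
the (closed) optional set from time $T$ on, then
\[
(M_{L}-M_{\infty})\one_{\{L<T\}}=M_{D\wedge L}-M_{D}.
\]
So only an ordinary expectation has to be computed, and this is done by
an integration by parts.

The tools are classical. Stopping at a return time is a device of
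Az\'ema and Yor \cite[proof of Proposition 2.2]{AY}, who applied it to
processes vanishing on the random set; see also
\cite[Theorem 3.1]{CNP}. Formulas \eqref{eq:pred} and \eqref{eq:bracket}
below also underlie the usual proofs of the enlargement formula
\cite{DM78,JY}, and Lemma \ref{lem:support} is a variant of the known
inclusion $\{Z_{-}=1\}\subset[0,\rho]$ \cite[Lemme 4.3]{jeulin}. Our
contribution is the direct passage from these facts to
\eqref{eq:criterion}. We prove \eqref{eq:bracket} and Lemma
\ref{lem:support} in full, so that only textbook results are quoted. The
paper is arranged as follows.

\noindent In Section 2, we fix the notation and state those textbook
results.

\noindent In Section 3, we compute $\E[M_{\rho}]-\E[M_{0}]$ for an
arbitrary random time.

\noindent In Section 4, we deduce the criterion \eqref{eq:criterion} for
every honest time (Theorem \ref{thm:main}). We also give a short
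independent proof of the second characterization found in \cite{N}.

\section{Standard facts about random times and martingales}

Let $(\Omega,\F,(\F_{t})_{t\geq0},\PP)$ satisfy the usual hypotheses. As
in \cite{N}, the random times $\rho$ and $L$ are almost surely finite
and strictly positive. Stopping times may be infinite, martingales are
c\`adl\`ag, and brackets vanish at $0$. The symbol $\int_{a}^{b}$
denotes an integral over $\{s\in\mathbb{R}_{+}:a<s\leq b\}$; in
particular it is zero when $b\leq a$. The space $\HH$ consists of the
martingales $M$ for which $M^{*}=\sup_{t}|M_{t}|$ is integrable.

Three processes are attached to a random time $\rho$:
\begin{itemize}
\item the c\`adl\`ag supermartingale $Z$ such that
$Z_{T}=\PP[\rho>T\mid\F_{T}]$ for every stopping time $T$; it satisfies
$Z_{0}=1$ and $Z_{\infty}=0$;
\item the dual optional projection $A$ of $\one_{\{\rho\leq t\}}$, that
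is, the adapted increasing process such that
\begin{equation}\label{eq:opt}
\E[H_{\rho}]=\E\left[\int_{0}^{\infty}H_{s}\,dA_{s}\right]
\quad\text{for every optional }H\geq0;
\end{equation}
\item the martingale $\mu_{t}=\E[A_{\infty}\mid\F_{t}]=Z_{t}+A_{t}$,
whose jumps are bounded.
\end{itemize}

We shall use the following facts, for which we refer to \cite{DM} and
\cite{JS}.
\begin{itemize}
\item The predictable projection of $\one_{\{t>\rho\}}$ is $1-Z_{t-}$.
Thus, for every predictable increasing process $C$ and every predictable
$H\geq0$,
\begin{equation}\label{eq:pred}
\E\left[\int_{\rho}^{\infty}H_{s}\,dC_{s}\right]
=\E\left[\int_{0}^{\infty}H_{s}(1-Z_{s-})\,dC_{s}\right].
\end{equation}
\item If $M\in\HH$ and $H$ is predictable and bounded, the stochastic
integral $H\cdot M$ is in $\HH$ (Davis's inequality).
\item Since $\mu$ has bounded jumps, $[M,\mu]$ has a predictable
compensator $\langle M,\mu\rangle$, and
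$\langle H\cdot M,\mu\rangle=H\cdot\langle M,\mu\rangle$. We shall
always write
\[
V=\langle M,\mu\rangle .
\]
As $V$ is predictable and of finite variation, there is a predictable
process $\varepsilon$ with values in $\{-1,1\}$ such that
$|dV|=\varepsilon\,dV$.
\item The optional $\sigma$-field is generated by the intervals $[0,T[$,
where $T$ is a stopping time. The d\'ebut of an optional set is a
stopping time, and the pathwise closure of an optional set is optional.
\end{itemize}

\section{The equation $\E(M_{\rho})=\E(M_{0})$}

In this section $\rho$ is an arbitrary random time and $M\in\HH$.

\begin{prop}\label{prop:mean}
The process $V$ has integrable variation, and
\begin{equation}\label{eq:bracket}
\E[M_{\rho}]-\E[M_{0}]=\E[V_{\infty}].
\end{equation}
\end{prop}

\begin{proof}
Put $X_{t}=M_{t}Z_{t}+\int_{0}^{t}M_{s}\,dA_{s}$. Since $Z=\mu-A$,
integration by parts gives
\[
X=M_{0}+Z_{-}\cdot M+M_{-}\cdot\mu+[M,\mu],
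\]
so $X-V$ is a local martingale. Let $T_{n}\uparrow\infty$ be finite
stopping times which reduce it. The process $X$ tends to
$\int_{0}^{\infty}M_{s}\,dA_{s}$ and is dominated by
$M^{*}+\int_{0}^{\infty}|M_{s}|\,dA_{s}$, which is integrable by
\eqref{eq:opt}. Hence, by \eqref{eq:opt} again,
\[
\E[V_{T_{n}}]=\E[X_{T_{n}}]-\E[M_{0}]\longrightarrow
\E[M_{\rho}]-\E[M_{0}].
\]
If $V$ is increasing, monotone convergence shows that $V_{\infty}$ is
integrable. This case applies to $\varepsilon\cdot M$, whose bracket
with $\mu$ is $\int|dV|$. So $V$ always has integrable variation, and
\eqref{eq:bracket} follows by dominated convergence.
\end{proof}

\begin{rem}
Thus the solutions of \eqref{eq:mean} in $\HH$ form the kernel of the
linear form $M\mapsto\E[\langle M,\mu\rangle_{\infty}]$, which is bounded
in modulus by $2\E[M^{*}]$. This is the description of
\cite[Theorem 3.2]{N}. When $M_{\infty}A_{\infty}$ is integrable, its
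mean is $\E[\int_{0}^{\infty}M_{s}\,dA_{s}]=\E[M_{\rho}]$ by optional
projection, and this gives the other forms of that theorem.
\end{rem}

The next lemma allows us to divide by $1-Z_{-}$.

\begin{lem}\label{lem:support}
Almost surely, $|dV|$ does not charge $\{s:Z_{s-}=1\}$.
\end{lem}

\begin{proof}
Let $N=(\varepsilon\one_{\{Z_{-}=1\}})\cdot M\in\HH$. Given $r\geq0$ and
$\delta>0$, put $R=\inf\{t\geq r:Z_{t}>1-\delta\}$. On $]r,R]$ we have
$Z_{-}\leq1-\delta$, so $N_{R}=N_{r}$. Therefore
\[
\PP[\rho\leq r,\ N_{\infty}\neq N_{r}]\leq\PP[\rho\leq R<\infty]
=\E\left[(1-Z_{R})\one_{\{R<\infty\}}\right]\leq\delta .
\]
Hence $N_{\infty}=N_{r}$ a.s.\ on $\{\rho\leq r\}$. Letting $r$ decrease
to $\rho$ along the rationals gives $N_{\infty}=N_{\rho}$. By
\eqref{eq:bracket} applied to $N$,
\[
\E\left[\int_{0}^{\infty}\one_{\{Z_{s-}=1\}}\,|dV_{s}|\right]
=\E[N_{\rho}]=\E[N_{\infty}]=0.\qedhere
\]
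\end{proof}

\begin{cor}\label{cor:stopped}
The variable $\int_{\rho}^{\infty}|dV_{s}|/(1-Z_{s-})$ is integrable,
and for every stopping time $S$,
\begin{equation}\label{eq:stopped}
\E[M_{S\wedge\rho}-M_{S}]=\E[V_{S}]
=\E\left[\int_{\rho}^{S}\frac{dV_{s}}{1-Z_{s-}}\right].
\end{equation}
\end{cor}

\begin{proof}
Apply \eqref{eq:pred} with $dC=|dV|$ and
$H=\one_{\{Z_{-}<1\}}/(1-Z_{-})$. By the lemma, the variable in question
has mean $\E[\int_{0}^{\infty}|dV_{s}|]<\infty$. We may therefore also
apply \eqref{eq:pred} to $\varepsilon H\one_{]0,S]}$, which gives the
second equality. The first is \eqref{eq:bracket} for the martingale
$(M_{t\wedge S})$.
\end{proof}

\section{The equation $\E(M_{\infty}\mid\F_{L})=M_{L}$}

From now on $\rho=L$ is an honest time:
$L(\omega)=\sup\{t:(t,\omega)\in\Gamma\}$ for some optional set
$\Gamma$. Replacing $\Gamma$ by its closure does not change $L$, so we
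take $\Gamma$ closed. Then $L\in\Gamma$ almost surely.

\begin{defn}
For a stopping time $T$, we denote by $D_{T}$ the stopping time
\[
D_{T}=\inf\{t\geq T:t\in\Gamma\}\qquad(\inf\emptyset=\infty).
\]
\end{defn}

\subsection{The characterization by the bracket}

\begin{thm}\label{thm:main}
Let $L$ be an honest time and let $M\in\HH$. The integral
\[
J=\int_{L}^{\infty}\frac{d\langle M,\mu\rangle_{s}}{1-Z_{s-}}
\]
converges absolutely, $J$ is integrable, and
\begin{equation}\label{eq:defect}
M_{L}-\E[M_{\infty}\mid\F_{L}]=\E[J\mid\F_{L}].
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item $\E[M_{\infty}\mid\F_{L}]=M_{L}$;
\item $\E[J\mid\F_{L}]=0$;
\item $\E[\langle M,\mu\rangle_{D_{T}}]=0$ for every stopping time $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Convergence and integrability were proved in Corollary
\ref{cor:stopped}. Let $T$ be a stopping time. On $\{L<T\}$ we have
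$D_{T}=\infty$, and on $\{T\leq L\}$ we have $D_{T}\leq L$. So for
$S=D_{T}$, formula \eqref{eq:stopped} reads
\[
\E\left[(M_{L}-M_{\infty})\one_{\{L<T\}}\right]=\E[V_{D_{T}}]
=\E\left[J\,\one_{\{L<T\}}\right].
\]
The events $\{L<T\}$ are stable under intersection and include $\Omega$.
They generate $\F_{L}$, because the intervals $[0,T[$ generate the
optional $\sigma$-field. Since $M_{L}$ is $\F_{L}$ measurable, both
\eqref{eq:defect} and the equivalences follow.
\end{proof}

\begin{rem}
The equivalence of (1) and (2) is \cite[Theorem 4.5]{N}, where $L$ is
also assumed to avoid stopping times. By \eqref{eq:bracket}, condition
(3) says that all the martingales $(M_{t\wedge D_{T}})$ satisfy
\eqref{eq:mean}.
\end{rem}

\begin{rem}
In \cite{N}, condition (2) is also written as
\begin{equation}\label{eq:otherform}
\E\left[\int_{0}^{\infty}\frac{dV_{s}}{1-Z_{s-}}\;\Big|\;\F_{L}\right]
=\int_{0}^{L}\frac{dV_{s}}{1-Z_{s-}} .
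\end{equation}
This presupposes that the integral $I$ on the right exists. If it does,
$I$ is the limit of the values at $L$ of the optional processes
$\int_{0}^{t}\one_{\{Z_{s-}\leq1-1/n\}}\,dV_{s}/(1-Z_{s-})$, so it is
$\F_{L}$ measurable. The left side of \eqref{eq:otherform}, taken as a
generalized conditional expectation, is then $I+\E[J\mid\F_{L}]$. Hence
\eqref{eq:otherform} is equivalent to (2) whenever it has a meaning. The
next example shows that it need not have one.
\end{rem}

\begin{ex}
Let $(\F_{t})$ be generated by a standard Brownian motion $B$, let
$\sigma=\inf\{t:|B_{t}|=1\}$, and let $L$ be the last zero of $B$ before
$\sigma$. Then $1-Z_{t}=|B_{t\wedge\sigma}|$ and, by Tanaka's formula,
$\mu_{t}=1-\int_{0}^{t\wedge\sigma}\operatorname{sgn}(B_{s})\,dB_{s}$.
For $M=\mu$ we have $V_{t}=t\wedge\sigma$. The local time of $B$ at
level $0$ and time $L$ is positive, so the occupation formula gives
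$I=\int_{0}^{L}ds/|B_{s}|=\infty$. On the other hand,
$J=\int_{L}^{\sigma}ds/|B_{s}|$ has mean $\E[\sigma]=1$, by
\eqref{eq:stopped}.
\end{ex}

\subsection{Martingales whose terminal value is $\F_{L}$ measurable}

The second characterization in \cite{N} is obtained there from Az\'ema's
results on the set $\{Z=1\}$. It too can be proved by looking only at
stopping times which fall in $\Gamma$. We use the optional section
theorem: an optional set which is not evanescent contains the graph of a
stopping time which is finite with positive probability. The same kind
of argument is used in \cite[Section 3]{kardaras} to show that
$Z_{L}=1$.

\begin{prop}[{\cite[Proposition 4.11]{N}}]
Assume that $\PP[L=T]=0$ for every stopping time $T$. Let $x$ be a
predictable process with $\E[|x_{L}|]<\infty$, and consider the
c\`adl\`ag processes
\[
M_{t}=\E[x_{L}\mid\F_{t}],\qquad
U_{t}=\E\left[\int_{t}^{\infty}x_{s}\,dA_{s}\;\Big|\;\F_{t}\right].
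\]
Then $M_{L}=U_{L}$. Consequently, $\E[M_{\infty}\mid\F_{L}]=M_{L}$ if
and only if $U_{L}=x_{L}$.
\end{prop}

\begin{proof}
Let $D$ be a stopping time. Applying \eqref{eq:opt} to
$x\one_{\Lambda}\one_{]D,\infty[}$, for $\Lambda\in\F_{D}$, gives
$U_{D}=\E[x_{L}\one_{\{D<L\}}\mid\F_{D}]$. If the graph of $D$ lies in
$\Gamma$, then on $\{D<\infty\}$ we have $D\leq L$, hence $D<L$ almost
surely, and so $U_{D}=M_{D}$. By the section theorem,
$\Gamma\cap\{U\neq M\}$ is evanescent. As $L\in\Gamma$, we get
$U_{L}=M_{L}$. Finally, $x_{L}$ is measurable with respect to both
$\F_{\infty}$ and $\F_{L}$, so $\E[M_{\infty}\mid\F_{L}]=x_{L}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKY} \textsc{J. Az\'ema, T. Jeulin, F. Knight, M. Yor}:
\textit{Le th\'eor\`eme d'arr\^et en une fin d'ensemble pr\'evisible},
S\'em. Probab. XXVII, Lecture Notes in Mathematics \textbf{1557} (1993),
133--158.

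\bibitem{AY} \textsc{J. Az\'ema, M. Yor}: \textit{Sur les z\'eros des
martingales continues}, S\'em. Probab. XXVI, Lecture Notes in
Mathematics \textbf{1526} (1992), 248--306.

\bibitem{barlow} \textsc{M.T. Barlow}: \textit{Study of a filtration
expanded to include an honest time}, Z. Wahrsch. Verw. Gebiete
\textbf{44} (1978), 307--323.

\bibitem{CNP} \textsc{P. Cheridito, A. Nikeghbali, E. Platen}:
\textit{Processes of class $(\Sigma)$, last passage times and
drawdowns}, arXiv:0910.5493.

\bibitem{DM78} \textsc{C. Dellacherie, P.A. Meyer}: \textit{A propos du
travail de Yor sur le grossissement des tribus}, S\'em. Probab. XII,
Lecture Notes in Mathematics \textbf{649} (1978), 70--77.

\bibitem{DM} \textsc{C. Dellacherie, P.A. Meyer}: \textit{Probabilit\'es
et potentiel}, Chapitres I--IV and V--VIII, Hermann (1975, 1980).

\bibitem{JS} \textsc{J. Jacod, A.N. Shiryaev}: \textit{Limit theorems
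for stochastic processes}, second edition, Springer (2003).

\bibitem{jeulin} \textsc{T. Jeulin}: \textit{Semi-martingales et
grossissement d'une filtration}, Lecture Notes in Mathematics
\textbf{833}, Springer (1980).

\bibitem{JY} \textsc{T. Jeulin, M. Yor}: \textit{Grossissement d'une
filtration et semi-martingales: formules explicites}, S\'em. Probab.
XII, Lecture Notes in Mathematics \textbf{649} (1978), 78--97.

\bibitem{kardaras} \textsc{C. Kardaras}: \textit{On the characterisation
of honest times that avoid all stopping times}, Stochastic Process.
Appl. \textbf{124} (2014), 373--384.

\bibitem{KM} \textsc{F.B. Knight, B. Maisonneuve}: \textit{A
characterization of stopping times}, Ann. Probab. \textbf{22} (1994),
1600--1606.

\bibitem{N} \textsc{A. Nikeghbali}: \textit{Non stopping times and
stopping theorems}, arXiv:math/0505316.

\bibitem{williams} \textsc{D. Williams}: \textit{A non stopping time
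with the optional-stopping property}, Bull. London Math. Soc.
\textbf{34} (2002), 610--612.

\bibitem{yor} \textsc{M. Yor}: \textit{Grossissement d'une filtration et
semi-martingales: th\'eor\`emes g\'en\'eraux}, S\'em. Probab. XII,
Lecture Notes in Mathematics \textbf{649} (1978), 61--69.

\end{thebibliography}
\end{document}
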